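\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\def\rr{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Id}{Id}

\title{Quantitative combinatorial geometry for ellipsoids without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the matroid Helly theorem for ellipsoids of volume one, due to Sarkar, Xue, and Sober\'on. It consists of one extremal choice and one application of the classical Helly theorem, and it uses neither topology nor John's theorem. It gives the optimal rank bound $d(d+3)/2-1$, and it applies to positive definite images of any fixed set. We also remove the prime power hypothesis from the Tverberg theorem for ellipsoids of the same authors.
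\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Helly's theorem limits the size of a minimal non-intersecting family: \textit{if $m$ convex sets in $\rr^n$ have no common point, but any $m-1$ of them have one, then $m\le n+1$} \cite{Hel23}. Tverberg's theorem produces intersections: \textit{any $(r-1)(n+1)+1$ points of $\rr^n$, not necessarily distinct, can be split into $r$ groups whose convex hulls share a point} \cite{Tve66}. Quantitative versions of these results ask for a large intersection instead of a non-empty one. The model is the following statement.

\begin{theoremp}[B\'ar\'any, Katchalski, Pach 1982 \cite{BKP82}]
Suppose that in a finite family of convex subsets of $\rr^d$, each subfamily with at most $2d$ members has an intersection of volume at least one. Then the whole family has an intersection of volume at least $d^{-2d^2}$.
\end{theoremp}

Nasz\'odi raised the bound to $d^{-O(d)}$ \cite{Nas16}, and Ivanov recently obtained a colorful version with $2d$ colors and the bound $d^{-O(d^2)}$ \cite{Iva26}. Some loss of volume is necessary in such results. The loss disappears if we measure a set by the ellipsoids it contains and inspect larger subfamilies. Sarkar, Xue, and Sober\'on proved this for families colored by an arbitrary matroid, and the purpose of this note is to give a simple proof of their theorem.

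A \textit{matroid} on a finite set $V$ is a non-empty family $M$ of subsets of $V$, called \textit{independent}, which is closed under taking subsets and satisfies the exchange axiom: whenever $I,J\in M$ and $|J|>|I|$, some $v\in J\setminus I$ has $I\cup\{v\}\in M$. The \textit{rank} $\rho(W)$ of $W\subset V$ is the maximum size of an independent subset of $W$. The intersection of an empty family of sets is the ambient space.

\begin{theorem}[Matroid Helly for ellipsoids {\cite[Theorem 1.0.2]{SXS21}}]\label{thm-main}
Let $(F_v)_{v\in V}$ be convex sets in $\rr^d$, and let $M$ be a matroid on $V$ with rank function $\rho$. Suppose that $\bigcap_{v\in J}F_v$ contains an ellipsoid of volume one whenever $J\in M$. Then $\bigcap_{v\in\tau}F_v$ contains an ellipsoid of volume one for some $\tau\subset V$ with
\[
\rho(V\setminus\tau)\le \frac{d(d+3)}{2}-1.
\]
\end{theorem}

If $V$ is divided into color classes and the independent sets are those with no repeated color, then $\rho(W)$ counts the colors present in $W$. This gives the colorful form of the theorem, which is due to Dam\'asdi \cite{Dam17}.

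\begin{corollary}[Colorful Helly for ellipsoids]\label{cor-colorful}
Consider $d(d+3)/2$ non-empty finite families of convex sets in $\rr^d$. If each selection of one set per family has an ellipsoid of volume one in its intersection, then so does one of the families.
\end{corollary}

The number $d(d+3)/2$ is known to be optimal \cite{DFN21,SXS21}. It is the dimension of the space of all ellipsoids. The matroid Helly theorem for convex sets \cite{KM05,Sob26}, applied in that space, misses the bound of Theorem \ref{thm-main} by one. We know of two earlier ways to gain this last unit.

\begin{itemize}
\item \textbf{Through topology.} Sarkar, Xue, and Sober\'on work on the hypersurface of ellipsoids of volume exactly one. They prove that the relevant subsets of it are contractible, combine the nerve lemma with a vanishing statement for homology, and apply the topological colorful Helly theorem of Kalai and Meshulam \cite{KM05}.

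\item \textbf{Through John's theorem.} Dam\'asdi, F\"oldv\'ari, and Nasz\'odi \cite{DFN21} prove Corollary \ref{cor-colorful} in stages. They derive the uncolored case from both directions of John's characterization of the largest inscribed ellipsoid, including the bound on the number of contact points. They then use the uniqueness of that ellipsoid to define a lowest ellipsoid of volume one, and finish with an extremal argument. They do not treat matroids.
\end{itemize}

We gain the unit from Helly's theorem itself. We treat the condition ``volume at least one'' as a separate convex set in the space of ellipsoids, and we minimize the Euclidean norm in that space. Collapsing an ellipsoid to its center lowers the norm and preserves every containment. Hence the volume condition is never redundant, and it takes up one of the places that Helly's theorem allows.

The other ingredients are borrowed. The extremal choice follows Lov\'asz's proof of the colorful Helly theorem (see \cite{Bar82}, and also \cite{Weg75}), as does the proof in \cite{DFN21}. Adding a sublevel set of the objective to a Helly family is a standard device in optimization (see \cite{Ame94}). The exchange axiom is used as in Kalai and Meshulam's theorem on collapsible complexes \cite[Theorem 2.1]{KM05}. The coordinates for ellipsoids are those of \cite{Gru08,SXS21}.

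The same coordinates give a short proof of a Tverberg-type result.

\begin{theorem}[Tverberg for ellipsoids]\label{thm-tverberg}
For all positive integers $r$ and $d$, any $(r-1)\frac{d(d+3)}{2}+1$ ellipsoids of volume one in $\rr^d$ can be split into $r$ groups whose convex hulls contain a common ellipsoid of volume one.
\end{theorem}

In \cite[Theorem 4.2.1]{SXS21} this is deduced from the topological Tverberg theorem when $r$ is a prime power. For other values of $r$, that paper needs $r-1$ additional ellipsoids.

Section \ref{sec-helly} contains the proof of Theorem \ref{thm-main}. Section \ref{sec-tverberg} contains the proof of Theorem \ref{thm-tverberg}, and Section \ref{sec-remarks} ends with a question.

\section{Helly results with an elementary proof}\label{sec-helly}

From now on, $n=d(d+3)/2$. We regard $\rr^n$ as the space of pairs $(a,A)$, where $a\in\rr^d$ and $A$ is a symmetric $d\times d$ matrix, with the Euclidean norm
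\[
\|(a,A)\|^2=\sum_i a_i^2+\sum_{i,j}A_{ij}^2.
\]
Apart from Helly's theorem, we need one classical fact.

\begin{lemma}\label{lem-det}
The positive definite symmetric matrices of determinant at least one form a convex set.
\end{lemma}

\begin{proof}
Take two such matrices $A,A'$ and $t\in[0,1]$. The matrix $(1-t)A+tA'$ is positive definite. If $\mu_1,\dots,\mu_d>0$ are the eigenvalues of $A^{-1/2}A'A^{-1/2}$, the inequality of arithmetic and geometric means gives
\begin{align*}
\det\big((1-t)A+tA'\big)&=\det A\,\prod_i(1-t+t\mu_i)\\
&\ge\det A\,\prod_i\mu_i^t=(\det A)^{1-t}(\det A')^t\ge1.\qedhere
\end{align*}
\end{proof}

\subsection{Positive definite images of a set}

Fix a non-empty set $K\subset\rr^d$. A \textit{copy} of $K$ is a set $a+AK$, where $a\in\rr^d$ and $A$ is symmetric and positive definite with $\det A=1$. Let $B_d$ be the ball of volume one centered at the origin. By the polar decomposition, the copies of $B_d$ are exactly the ellipsoids of volume one. Thus Theorem \ref{thm-main} is the case $K=B_d$ of the next result. When $K$ is open of volume one and the $F_v$ are open, it is the general form given in \cite[Theorem 3.1.3]{SXS21}.

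\begin{theorem}[Matroid Helly for copies of a set]\label{thm-copies}
Let $(F_v)_{v\in V}$ be convex sets in $\rr^d$, and let $M$ be a matroid on $V$ with rank function $\rho$. Suppose that $\bigcap_{v\in J}F_v$ contains a copy $a_J+A_JK$ of $K$ for each $J\in M$. Then $\bigcap_{v\in\tau}F_v$ contains a copy of $K$ for some $\tau\subset V$ with $\rho(V\setminus\tau)\le n-1$.
\end{theorem}

\begin{proof}
Translating $K$ does not change its family of copies, so assume $0\in K$. Consider the following polytopes in $\rr^n$:
\[
D=\conv\{(a_J,A_J):J\in M\},\qquad
C_v=\conv\{(a_J,A_J),\,(a_J,0): v\in J\in M\}.
\]
For every $t\in[0,1]$,
\begin{equation}\label{eq-shrink}
(a,A)\in C_v\quad\Longrightarrow\quad (a,0)\in C_v\ \text{ and }\ a+tAK\subset F_v.
\end{equation}
Indeed, both conclusions hold for the points that generate $C_v$, and both are preserved by convex combinations.

\smallskip
\textbf{The extremal choice.} For $J\in M$, the compact convex set $D\cap\bigcap_{v\in J}C_v$ contains $(a_J,A_J)$, so it has a unique point $p(J)$ of least norm. Choose $I\in M$ with $\|p(I)\|$ as large as possible and, subject to this, with $|I|$ as small as possible. Write $p(I)=(a,A)$. By Lemma \ref{lem-det}, $A$ is positive definite and $\det A\ge1$.

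\smallskip
\textbf{The size of $I$.} Let $U=\{x\in\rr^n:\|x\|<\|p(I)\|\}$. By the definition of $p(I)$, the $|I|+2$ convex sets
\[
U,\qquad D,\qquad C_v\quad(v\in I)
\]
have no common point. If any one of them is omitted, the others have one:
\begin{itemize}
\item without $U$, take $p(I)$;
\item without $C_v$, take $p(I\setminus\{v\})$, which lies in $U$ by the choice of $I$;
\item without $D$, take $(a,0)$, which lies in $C_v$ for all $v\in I$ by \eqref{eq-shrink}, and lies in $U$ because $A\ne0$.
\end{itemize}
Helly's theorem gives $|I|+2\le n+1$, that is, $|I|\le n-1$.

\smallskip
\textbf{The set $\tau$.} Let $\tau=\{v\in V: I\cup\{v\}\in M\}$. By the exchange axiom, every independent set larger than $I$ meets $\tau$. Therefore $\rho(V\setminus\tau)\le|I|\le n-1$.

For $v\in\tau$, the point $p(I\cup\{v\})$ lies in $D\cap\bigcap_{w\in I}C_w$, and its norm is at most $\|p(I)\|$ by the choice of $I$. By uniqueness it equals $p(I)$, so $(a,A)\in C_v$. Now \eqref{eq-shrink}, with $t=(\det A)^{-1/d}\le1$, shows that the copy $a+tAK$ lies in $F_v$ for every $v\in\tau$.
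\end{proof}

\subsection{Variations of the argument}

Each of the following statements can be read off from the proof.

\begin{itemize}
\item \textbf{Full rank.} The set $\tau$ contains every independent set that extends $I$. Hence we may add $\rho(\tau)=\rho(V)$ to the conclusion.

\item \textbf{Fewer parameters.} Suppose we only allow copies with $a\in W$ and $A\in L$, for linear spaces $W$ of vectors and $L$ of symmetric matrices. The whole proof takes place in $W\times L$, so $n$ can be replaced by $\dim W+\dim L$. This recovers the values $2d$ for axis-parallel ellipsoids and $d(d+1)/2$ for ellipsoids centered at the origin \cite[Section 3.2]{SXS21}.

\item \textbf{Other functions.} Let $f$ be a function on positive definite matrices for which $\{A:f(A)\ge1\}$ is convex. Theorem \ref{thm-copies} stays true if copies are defined by $f(A)\ge1$ instead of $\det A=1$. This convexity takes the place of Lemma \ref{lem-det}, and we use $t=1$ in the last line. No continuity or monotonicity of $f$ is needed.
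\end{itemize}

\section{Tverberg results with an elementary proof}\label{sec-tverberg}

For zonotopes, Sarkar, Xue, and Sober\'on save a dimension by projecting out one parameter. Their idea also works for ellipsoids if we project along the identity matrix.

\begin{proof}[Proof of Theorem \ref{thm-tverberg}]
Write the ellipsoids as copies $a_i+A_iB_d$. Apply Tverberg's theorem to the images of the $(r-1)n+1$ points $(a_i,A_i)$ in the quotient of $\rr^n$ by the line spanned by $(0,\Id)$, which has dimension $n-1$. We obtain $r$ groups and, in each group, a convex combination of its points, such that these $r$ combinations lie on a line parallel to $(0,\Id)$. Call the lowest of them $(a,A)$, so that the $j$-th is $(a,A+t_j\Id)$ with $t_j\ge0$. By Lemma \ref{lem-det}, $A$ is positive definite and $\det A\ge1$.

For $z\in B_d$, the point $a+(A+t_j\Id)z$ is a convex combination of points $a_i+A_iz$ from the $j$-th group. Hence the convex hull of that group contains $a+(A+t_j\Id)B_d$. The matrix $(A+t_j\Id)^{-1}A$ is symmetric with eigenvalues in $(0,1]$, so it maps $B_d$ into itself. This means that $AB_d\subset(A+t_j\Id)B_d$. All $r$ convex hulls therefore contain $a+AB_d$, and we shrink this ellipsoid about its center until its volume is one.
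\end{proof}

As in \cite{SXS21}, a statement about volume follows. It is \cite[Theorem 1.0.1]{SXS21} with $r-1$ fewer sets. This is the only place where we use John's theorem \cite{Joh48}, in the following form: \textit{a convex body of volume $w$ in $\rr^d$ contains an ellipsoid of volume $d^{-d}w$}.

\begin{corollary}[Tverberg for the volume]
Any $(r-1)\frac{d(d+3)}{2}+1$ sets of volume one in $\rr^d$ can be split into $r$ groups whose convex hulls have an intersection of volume at least $d^{-d}$.
\end{corollary}

\begin{proof}
The convex hull of each set contains a bounded open convex set of volume at least one. (If the hull is unbounded, its volume is infinite, and we intersect its interior with a large open ball.) By John's theorem, it contains an open ellipsoid of volume $d^{-d}$. Apply the preceding proof to these ellipsoids, with $B_d$ replaced by the open ball of volume $d^{-d}$.
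\end{proof}

\section{Final remarks and an open problem}\label{sec-remarks}

The two proofs save a dimension in different ways. Section \ref{sec-helly} shrinks a copy of $K$ toward one of its points, which is possible for every $K$. Section \ref{sec-tverberg} uses the inclusion $AB_d\subset(A+t\Id)B_d$ for $t\ge0$, which depends on the symmetry of the ball. We do not know whether that symmetry is needed for the result.

\begin{problem}
Let $K\subset\rr^d$ be a convex body and let $r$ be any positive integer. Can every family of $(r-1)\frac{d(d+3)}{2}+1$ copies of $K$ be split into $r$ groups whose convex hulls contain a common copy of $K$?
\end{problem}

\end{document}
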